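\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ree}{Re}

\title[A short proof of exponential instability]{A short proof of exponential instability in the fractional Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of the theorem of R\"uland and Salo that the fractional Calder\'on problem is exponentially unstable. A binomial series shows that, up to an exponentially small error, the exterior measurements only see a finite matrix built from the interior resolvent. The Borsuk--Ulam theorem then provides two potentials $q_0\pm h$ with the same matrix. No special basis, regularity theory or entropy estimate is needed. The argument works for any two bounded open sets with disjoint closures, and it improves the exponent in the theorem from $\frac{n}{(2n+3)m}$ to $\frac{1}{2m}$.
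\end{abstract}

\section{Introduction}

The subject of this note is the inverse problem for the fractional Schr\"odinger equation posed by Ghosh, Salo and Uhlmann \cite{GSU20}. Fix $n\geq 1$, $s\in(0,1)$ and two nonempty bounded open sets $\Omega, W\subset\R^n$ with disjoint closures. A potential $q\in L^\infty(\Omega)$ is to be recovered from the map
\begin{equation*}
\Lambda_q: f\mapsto (-\D)^s u|_W, \qquad f\in L^2(W),
\end{equation*}
where $u$ solves
\begin{equation}
\label{eq:problem}
((-\D)^s+q)u=0 \ \mbox{ in } \Omega, \qquad u-f\in \widetilde H^s(\Omega).
\end{equation}
Here $\widetilde H^s(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm of $H^s(\R^n)$, functions on $\Omega$ or $W$ are extended by zero, and the equation holds in the sense of distributions. Functions may be complex valued. We write $\lambda>0$ for the first Dirichlet eigenvalue of $(-\D)^s$ on $\Omega$ and put $r_0:=\lambda/2$. Problem \eqref{eq:problem} has a unique solution whenever $\|q\|_{L^\infty(\Omega)}\leq r_0$ (see Section \ref{sec:smoothing}).

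The map $\Lambda_q$ determines $q$ \cite{GSU20}, and under a priori bounds it does so with a logarithmic modulus of continuity \cite{RS20}. R\"uland and Salo \cite{RS18} showed that a logarithmic modulus cannot be avoided. We prove their theorem in the following stronger form.

\begin{thm}
\label{thm:main}
Let $m\geq 1$ be an integer. There are $c,\epsilon_0>0$, depending only on $n,s,m,\Omega,W$, with the following property. If $0<\epsilon<\epsilon_0$ and $\|q_0\|_{L^\infty(\Omega)}\leq r_0/2$, then there is a real valued $h\in C_c^\infty(\Omega)$ such that $q_1:=q_0+h$ and $q_2:=q_0-h$ satisfy
\begin{equation}
\label{eq:instab}
\begin{split}
\|\Lambda_{q_1}-\Lambda_{q_2}\|_{L^2(W)\to L^2(W)} &\leq \exp\big(-c\,\epsilon^{-\frac{1}{2m}}\big),\\
\|q_1-q_2\|_{L^\infty(\Omega)} &=\epsilon,\\
\|q_i-q_0\|_{C^m(\overline\Omega)} &\leq 1,\\
\|q_i-q_0\|_{L^\infty(\Omega)} &=\epsilon/2, \qquad i\in\{1,2\}.
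\end{split}
\end{equation}
\end{thm}

\begin{rmk}
The embeddings $\widetilde H^s(W)\subset L^2(W)\subset H^{-s}(W)$ have norm at most one. Hence the first bound in \eqref{eq:instab} also holds in the operator norm from $\widetilde H^s(W)$ to $H^{-s}(W)$.
\end{rmk}

Since $\frac{1}{2m}>\frac{n}{(2n+3)m}$, we have $c\,\epsilon^{-\frac1{2m}}\geq \epsilon^{-\frac{n}{(2n+3)m}}$ for all small $\epsilon$. Choosing $\Omega$ and $W$ to be a ball and an annulus, we thus recover the original statement, with $\beta=1$.

\begin{cor}[{\cite[Theorem 1]{RS18}}]
\label{cor:RS}
Let $\Omega=B_1$, $W=B_3\setminus\overline B_2$ and $m\geq1$. There are $r_0,\beta>0$ such that, whenever $\epsilon>0$ is small enough and $\|q_0\|_{L^\infty(B_1)}\leq r_0/2$, one can find $q_1,q_2\in q_0+C_0^m(B_1)$ with $\|q_1-q_2\|_{L^\infty}=\epsilon$, $\|q_i-q_0\|_{L^\infty}\leq\epsilon$, $\|q_i-q_0\|_{C^m}\leq\beta$ and
\[
\|\Lambda_{q_1}-\Lambda_{q_2}\|_{L^2(W)\to L^2(W)}\leq 8\exp\big(-\epsilon^{-\frac{n}{(2n+3)m}}\big).
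\]
\end{cor}

The earlier proofs follow the method of Mandache \cite{M01}, which was developed further by Di Cristo and Rondi \cite{DR03}. One proves that the forward map is strongly smoothing, deduces that its image has a small $\delta$-net, and compares this net with a large $\epsilon$-discrete set of potentials. In \cite{RS18} the smoothing comes from an orthonormal basis, constructed from the Poisson kernel of the ball, spherical harmonics and radial functions with vanishing moments. The net is then built in a weighted space of infinite matrices. Koch, R\"uland and Salo \cite{KRS21} recast the method in terms of entropy numbers. In that framework Baers, Covi and R\"uland \cite{BCR25} treated the fractional problem in general geometries, using either analytic regularity derived from heat kernel bounds or iterated Caccioppoli estimates for the Caffarelli--Silvestre extension. Their results also cover unbounded potentials and variable coefficients, which we do not consider.

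Our proof shortens both halves of this method.
\begin{itemize}
\item For the smoothing we do not study solutions at all. The measurements depend on $q$ only through $K^*G_qK$, where $G_q$ is the resolvent in $\Omega$ and $K$ has the explicit kernel $c_{n,s}|x-y|^{-n-2s}$. We approximate $K$ by truncating a binomial series. Of $G_q$ we only need that it is bounded and continuous in $q$.
\item In place of the comparison of nets and discrete sets, we compare two dimensions. The compression of $G_q$ to polynomials of degree less than $2N$ has $O(N^{2n})$ entries. On a sphere of perturbations of larger dimension, it takes the same value at two antipodal points. As no matrix entries have to be rounded, the exponent improves.
\end{itemize}

The individual tools are not new. Writing the solution as the exterior datum plus the resolvent of a smooth source is standard; see \cite[Remark 2.2]{RS18} and, recently, \cite{HL26}. Approximating a kernel on separated sets by a truncated series is the idea behind multipole methods \cite{GR87}. Finite rank truncation of the measurements occurs in all the instability proofs above, and in \cite{SJ26} for the conductivity equation. The bump functions that we use are those of \cite{M01}. The way we apply Borsuk's theorem is taken from the lower bounds for nonlinear widths of DeVore, Howard and Micchelli \cite{DHM89}. We are not aware of an earlier use of it in an instability proof for a Calder\'on problem.

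Section \ref{sec:smoothing} contains the factorization and the approximation of $K$. In Section \ref{sec:spaces} we count dimensions and prove Theorem \ref{thm:main}.

\section{Smoothing}
\label{sec:smoothing}

From now on $\|\cdot\|$ without a subscript denotes an $L^2$ norm or an operator norm between $L^2$ spaces. We begin with the solvability of the interior problem. By the definition of $\lambda$, which is positive by the fractional Poincar\'e inequality, $\|(-\D)^{s/2}v\|^2\geq\lambda\|v\|^2$ for $v\in\widetilde H^s(\Omega)$. If $\|q\|_{L^\infty}\leq r_0=\lambda/2$, it follows that
\[
\|(-\D)^{s/2}v\|^2+\Ree\,(qv,v)\geq \tfrac12\|(-\D)^{s/2}v\|^2\geq r_0\|v\|^2 .
\]
So by the Lax--Milgram lemma, for each $g\in L^2(\Omega)$ there is a unique $v=:G_qg\in\widetilde H^s(\Omega)$ with $((-\D)^s+q)v=g$ in $\Omega$, and $\|G_q\|\leq r_0^{-1}$ on $L^2(\Omega)$. Subtracting the equations for two such potentials gives $G_{q_1}-G_{q_2}=G_{q_1}(q_2-q_1)G_{q_2}$, whence
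\begin{equation}
\label{eq:Lip}
\|G_{q_1}-G_{q_2}\|\leq r_0^{-2}\|q_1-q_2\|_{L^\infty}.
\end{equation}

Next, recall the singular integral formula for $(-\D)^s$ (see \cite[Section 3]{DPV12}). For a test function $\varphi$ and a point $x$ outside its support, it reads
\begin{equation}
\label{eq:kernel}
(-\D)^s\varphi(x)=-\int_{\R^n} k(x,y)\varphi(y)\,dy,\qquad k(x,y):=c_{n,s}|x-y|^{-n-2s},
\end{equation}
with a constant $c_{n,s}>0$. As $k$ is bounded on $\Omega\times W$, it defines a bounded operator
\[
K:L^2(W)\to L^2(\Omega),\qquad Kf(x):=\int_W k(x,y)f(y)\,dy .
\]

\begin{lem}
\label{lem:factor}
If $\|q_1\|_{L^\infty},\|q_2\|_{L^\infty}\leq r_0$, then $\Lambda_{q_1}-\Lambda_{q_2}=K^*(G_{q_2}-G_{q_1})K$.
\end{lem}

\begin{proof}
Let $f\in L^2(W)$ and $v\in L^2(\Omega)$. Testing with $\varphi\in C_c^\infty(\Omega)$ and $\varphi\in C_c^\infty(W)$, respectively, we obtain from \eqref{eq:kernel} and Fubini's theorem that
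\[
(-\D)^sf|_\Omega=-Kf,\qquad (-\D)^sv|_W=-K^*v .
\]
Let $\|q\|_{L^\infty}\leq r_0$. By the first identity, $u=f+v$ solves \eqref{eq:problem} if and only if $v=G_qKf$. By the second,
\[
\Lambda_qf=(-\D)^sf|_W-K^*G_qKf .
\]
The first term on the right is independent of $q$ and cancels in the difference.
\end{proof}

For an integer $N\geq1$, let $\PP_N\subset L^2(\Omega)$ be the space of polynomials of degree less than $2N$, and let $P_N$ be the orthogonal projection onto it. Counting monomials shows that $\dim\PP_N\leq(2N)^n$.

\begin{lem}
\label{lem:approx}
There are $C>0$ and $\theta\in(0,1)$, depending only on $n,s,\Omega,W$, such that
\[
\|(I-P_N)K\|\leq C\theta^N \quad\mbox{for all } N\geq1 .
\]
\end{lem}

\begin{proof}
Put $R:=\diam(\Omega\cup W)$, $a:=\frac n2+s$ and $t:=1-|x-y|^2/R^2$. Since $\dist(\Omega,W)>0$, there is $\theta\in(0,1)$ such that $0\leq t\leq\theta^2$ for all $(x,y)\in\Omega\times W$. On this set
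\[
k(x,y)=c_{n,s}R^{-2a}(1-t)^{-a}=\sum_{j=0}^\infty b_jt^j,\qquad b_j:=c_{n,s}R^{-2a}\binom{a+j-1}{j}>0 .
\]
The partial sum $k_N:=\sum_{j<N}b_jt^j$ is a polynomial of degree at most $2N-2$ in $x$. Hence the operator $K_N$ with kernel $k_N$ takes values in $\PP_N$. Moreover,
\[
0\leq k-k_N\leq\sum_{j\geq N}b_j\theta^{2j}\leq\theta^N\sum_{j\geq0}b_j\theta^j=c_{n,s}R^{-2a}(1-\theta)^{-a}\,\theta^N .
\]
Therefore
\[
\|(I-P_N)K\|=\|(I-P_N)(K-K_N)\|\leq|\Omega|^{1/2}|W|^{1/2}\sup_{\Omega\times W}|k-k_N|\leq C\theta^N. \qedhere
\]
\end{proof}

\section{Two Finite Dimensional Spaces}
\label{sec:spaces}

We now compare a space of perturbations with the space of linear maps on $\PP_N$. The Borsuk--Ulam theorem \cite{B33} says that every continuous map $S^d\to\R^d$ takes the same value at some pair of antipodal points. Composing with a radial projection, we may state it as follows.

\begin{quote}
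\emph{Let $V,E$ be finite dimensional real normed spaces with $\dim E<\dim V$, and let $S\subset V$ be a sphere of positive radius centred at $0$. If $F:S\to E$ is continuous, then $F(h)=F(-h)$ for some $h\in S$.}
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All constants below, including the threshold for ``small $\epsilon$'', depend only on $n,s,m,\Omega,W$. We assume throughout that $\epsilon\leq r_0/2$.

\medskip
\emph{Step 1: The perturbations.}
Fix a closed cube $Q\subset\Omega$ with sides of length $\ell$ parallel to the axes, and a real $\psi\in C_c^\infty((0,1)^n)$ with $\|\psi\|_{L^\infty}=1$. Given an integer $M\geq1$, cut $Q$ into $M^n$ cubes $x_j+[0,\ell/M]^n$ and put $\psi_j(x):=\psi(M(x-x_j)/\ell)$. Let $V_M\subset C_c^\infty(\Omega)$ be the real span of the $\psi_j$. These functions have disjoint supports, so that
\begin{equation}
\label{eq:bumps}
\dim V_M=M^n,\qquad \|h\|_{C^m}\leq\mu M^m\|h\|_{L^\infty}\quad\mbox{for } h\in V_M,
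\end{equation}
with $\mu>0$ independent of $M$. We choose
\[
N:=\big\lfloor\tfrac13(\mu\epsilon)^{-\frac1{2m}}\big\rfloor,\qquad M:=9N^2 .
\]
Then $\mu M^m\epsilon\leq1$, and $N\geq\frac16(\mu\epsilon)^{-\frac1{2m}}\geq 1$ for small $\epsilon$. Set $S:=\{h\in V_M:\|h\|_{L^\infty}=\epsilon/2\}$. By \eqref{eq:bumps}, for every $h\in S$ the potentials $q_0\pm h$ satisfy the last three conditions in \eqref{eq:instab}. They are also bounded by $r_0$.

\medskip
\emph{Step 2: Choice of $h$.}
Write $P:=P_N$, let $E$ be the space of complex linear maps $\PP_N\to\PP_N$, and define
\[
F:S\to E,\qquad F(h):=PG_{q_0+h}|_{\PP_N}.
\]
This map is continuous by \eqref{eq:Lip}, and
\[
\dim_\R E\leq2(2N)^{2n}<(9N^2)^n=\dim V_M .
\]
The Borsuk--Ulam theorem yields $h\in S$ with $F(h)=F(-h)$. In terms of $q_1:=q_0+h$, $q_2:=q_0-h$ and $D:=G_{q_2}-G_{q_1}$, this means that $PDP=0$.

\medskip
\emph{Step 3: Conclusion.}
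By Lemma \ref{lem:factor} and the identity $D=PDP+(I-P)D+PD(I-P)$,
\begin{equation}
\label{eq:split}
\|\Lambda_{q_1}-\Lambda_{q_2}\|=\|K^*DK\|\leq\|K\|^2\|PDP\|+2\|K\|\,\|D\|\,\|(I-P)K\| .
\end{equation}
Here we used that $K^*(I-P)$ is the adjoint of $(I-P)K$. The first term on the right vanishes by Step 2. In the second we insert $\|D\|\leq r_0^{-2}\epsilon$ from \eqref{eq:Lip}, together with Lemma \ref{lem:approx}. For small $\epsilon$ this gives
\[
\|\Lambda_{q_1}-\Lambda_{q_2}\|\leq2Cr_0^{-2}\|K\|\,\epsilon\,\theta^N\leq\theta^N\leq\exp\big(-c\,\epsilon^{-\frac1{2m}}\big),
\]
where $c:=\frac16\mu^{-\frac1{2m}}\log(1/\theta)$.
\end{proof}

\begin{rmk}
If only Corollary \ref{cor:RS} is wanted, Mandache's pigeonhole argument can replace the Borsuk--Ulam theorem. Take instead $M:=\lfloor(\mu\epsilon)^{-1/m}\rfloor$ and $N:=\lceil\epsilon^{-\gamma}\rceil$ with $\gamma:=\frac{n}{(2n+2)m}$, and consider the $2^{M^n}$ potentials $q=q_0+\epsilon\sum_j\sigma_j\psi_j$, $\sigma_j\in\{0,1\}$. The maps $PG_q|_{\PP_N}$ lie in the ball of radius $r_0^{-1}$ in $E$. By volume comparison, this ball is covered by at most $(1+2r_0^{-1}\theta^{-N})^{\dim_\R E}\leq\exp(C'N^{2n+1})$ balls of radius $\theta^N$. Since $(2n+1)\gamma<n/m$, for small $\epsilon$ two distinct potentials $q_1,q_2$ give maps in the same ball. Then $\|PDP\|\leq2\theta^N$, and \eqref{eq:split} gives $\|\Lambda_{q_1}-\Lambda_{q_2}\|\leq C''\theta^N$. This suffices because $\gamma>\frac{n}{(2n+3)m}$. The remaining conditions in the corollary follow from the form of the potentials and from \eqref{eq:bumps}.
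\end{rmk}

\end{document}
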